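# The sharp Bergman–Szegő comparison and Ohsawa's question on pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ and $S$ be the Bergman and Szegő kernels, on the diagonal, of a bounded pseudoconvex domain in $\mathbb C^n$, and let $\delta$ be the boundary distance. We prove the optimal estimate $K/S\le C\delta^{-1}|\log\delta|$ for $C^2$ boundaries, and in fact under a condition weaker than Dini smoothness. For Lipschitz boundaries we find the sharp power of the logarithm in terms of a cone angle. We also show that on every Lipschitz pseudoconvex domain, $S$ is comparable to the integral of $K$ along a transversal segment. This gives $S\ge c/\delta$ and answers a question of Ohsawa.

## 1. Introduction

Throughout, $\Omega\subset\mathbb C^n$ is a bounded pseudoconvex domain with Lipschitz boundary: locally it is the region above a Lipschitz graph. Put $\delta(w)=\operatorname{dist}(w,\partial\Omega)$ and $L(w)=\log(1/\delta(w))$. For $a>-1$, let $K_a(z,w)$ be the Bergman kernel for the norm
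$$\|f\|_a^2=\int_\Omega|f|^2\delta^a\,dV.$$
Write $K_a(w)=K_a(w,w)$ and $K=K_0$.

The Hardy space $H^2(\Omega)$ consists of the holomorphic functions whose nontangential maximal function lies in $L^2(\partial\Omega)$. Its norm is the $L^2$ norm of the boundary values for surface measure, and $S(w)=\sup\{|f(w)|^2:\|f\|_{H^2}\le1\}$. For $C^2$ boundaries these are the usual objects of [S].

### Known results

Stein [S] posed the problem of comparing $K$ and $S$. Chen and Fu [CF] proved $K/S\le CL^{1/\eta}/\delta$ on $\delta$-regular domains, where $\eta$ is a Diederich–Fornæss exponent. To my knowledge, the best general result is due to Xing [X1]. If $\partial\Omega$ is $C^2$, then for every $\varepsilon>0$ and $a>-1$,
$$K/S\le C_\varepsilon L^{1+\varepsilon}/\delta,\qquad K_a/S\le C_{\varepsilon,a}\,(L^{1+\varepsilon}/\delta)^{1+a}.$$
Xing also showed that for each positive nondecreasing $H(s)=o(s)$, the bound $K/S\le CH(L)/\delta$ fails on some smooth pseudoconvex domain in $\mathbb C^2$. The endpoint $\varepsilon=0$ was left undecided.

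Ohsawa asked whether $S\ge c/\delta$ whenever $\partial\Omega$ is $C^2$; see [WX, Problem 2] and [X1, Question 1.2]. The best bound so far was $S\ge c_\varepsilon/(\delta L^{1+\varepsilon})$ [X1]. The later paper [X2] proves Hardy space estimates on $C^2$ domains for the corona problem; we do not use it.

### New results

Call a unit vector $\nu$ *transversal* at $p\in\partial\Omega$ if, for some $c_p\in(0,1)$,
$$z+t(\nu+\xi)\in\Omega\qquad\text{for } z\in\Omega\cap B(p,c_p),\quad 0\le t\le c_p,\quad |\xi|\le c_p. \tag{1}$$
For $1\le\beta<2$ let $\Gamma_\beta=\{\zeta\in\mathbb C\setminus\{0\}:|\arg\zeta|<\pi-\beta\pi/2\}$. We say that $\Omega$ satisfies the *$\beta$-sector condition* at $p$ if, for some transversal $\nu$, we have $z+\zeta\nu\in\Omega$ for all $z\in\Omega$ near $p$ and all small $\zeta\in\Gamma_\beta$. Above a graph with Lipschitz constant $M$, the vertical direction is transversal and this condition holds with $\beta=1+\frac2\pi\arctan M$.

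**Theorem 1.** Let $p\in\partial\Omega$.

(a) Suppose that near $p$ the domain has a $C^1$ defining function whose gradient has a continuous nondecreasing modulus of continuity $\omega$ with
$$\int_0^{1/2}\frac{\omega(r)}{r\log(1/r)}\,dr<\infty. \tag{2}$$
(This holds for $C^2$, $C^{1,\alpha}$ and Dini-smooth boundaries.) Then near $p$,
$$\frac KS\le C\,\frac{|\log\delta|}{\delta}.$$

(b) If the $\beta$-sector condition holds at $p$, then $K/S\le CL^\beta/\delta$ near $p$.

In both cases, with $\beta=1$ in (a), we also have $K_a/S\le C(L^\beta/\delta)^{1+a}$ near $p$, uniformly for $a$ in compact subsets of $(-1,\infty)$.

By compactness, (a) removes the $\varepsilon$ from both main theorems of [X1]. It is optimal by Xing's examples. Part (b) gives the exponent $1+\varepsilon$ for every $C^1$ boundary, and an exponent below $2$ for every Lipschitz boundary. It is also optimal.

**Theorem 2.** For each $\beta\in(1,2)$ there is a bounded Lipschitz pseudoconvex domain in $\mathbb C^2$ satisfying the $\beta$-sector condition at a point $p$, such that $K/S\ge cL^\beta/\delta$ along a sequence tending to $p$.

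The next theorem determines $S$ from $K$, up to constants.

**Theorem 3.** Let $\nu$ be transversal at $p$. For every sufficiently small $\tau>0$,
$$S(w)\asymp\int_0^\tau K(w+t\nu)\,dt\qquad\text{for all } w\in\Omega \text{ near } p.$$

**Corollary 4.** Every bounded pseudoconvex domain with Lipschitz boundary satisfies $S\ge c/\delta$. In particular, Ohsawa's question has an affirmative answer.

To prove Theorem 1 we show that $K(w+t\nu)\ge K(w)/4$ for $t\le c\delta/L^\beta$, and insert this in Theorem 3. No Green functions or Diederich–Fornæss exponents are needed.

## 2. Tools

Constants $c,C>0$ may change from line to line and never depend on $w$. We use the following known results.

**(H)** (Hörmander [H].) Let $\varphi=\lambda|z|^2+\psi$, where $\lambda>0$ and $\psi$ is plurisubharmonic on $\Omega$. For each $\bar\partial$-closed $(0,1)$-form $v\in L^2(e^{-\varphi})$ there is $u$ with $\bar\partial u=v$ and
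$$\int_\Omega|u|^2e^{-\varphi}\le\lambda^{-1}\int_\Omega|v|^2e^{-\varphi}.$$
If $v$ is smooth, so is $u$. Recall also that $-\log\delta$ is plurisubharmonic.

**(D)** (Dahlberg [D]; see also [JK, §5].) For holomorphic, and more generally harmonic, $f$ on a bounded Lipschitz domain,
$$\|f\|_{H^2}^2\asymp\int_\Omega|f|^2+\int_\Omega|\nabla f|^2\delta,$$
and $f$ belongs to the Hardy space exactly when the right side is finite.

**(C)** (Chen [C].) On a bounded pseudoconvex domain with $C^0$ boundary, $K\ge c\delta^{-2}$.

The next lemma is the standard localization of the Bergman kernel (compare [O]), keeping track of the radius.

**Lemma 5.** Let $a\ge0$, $z\in\Omega$ and $0<r\le1$. With $C$ depending only on $\Omega$:

(i) Every $f\in\mathcal O(\Omega\cap B(z,r))$ satisfies
$$|f(z)|^2\le Cr^{-2n-2}K_a(z)\int_{\Omega\cap B(z,r)}|f|^2\delta^a.$$

(ii) If $\delta(z)\le r$, $b\in\mathbb C^n$ and $b+(\Omega\cap B(z,3r))\subset\Omega$, then $K_a(z+b)\le Cr^{-2n-2}K_a(z)$.

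*Proof.* (i) Take a cutoff $\chi\in C_c^\infty(B(z,r))$ equal to $1$ on $B(z,r/2)$, with $|\nabla\chi|\le C/r$. Apply (H) to $v=f\bar\partial\chi$, with $\lambda=1$ and $\psi=2n\log|\cdot-z|-a\log\delta$. The solution satisfies
$$\|u\|_a^2\le Cr^{-2n-2}\int_{\Omega\cap B(z,r)}|f|^2\delta^a.$$
Also $u(z)=0$, since $|\cdot-z|^{-2n}$ is not integrable near $z$. Thus $\chi f-u$ is holomorphic on $\Omega$ and takes the value $f(z)$ at $z$. This gives (i).

(ii) For $y\in\Omega\cap B(z,r)$ we have $B(y,\delta(y))\subset\Omega\cap B(z,3r)$, so $\delta(y+b)\ge\delta(y)$. Apply (i) to $f(\cdot+b)$, where $\|f\|_a\le1$. ∎

In particular, if $\nu$ is transversal at $p$ and $a\ge0$, then
$$K_a(w+t\nu)\le CK_a(w)\qquad(w\text{ near }p,\ 0\le t\le c_p). \tag{3}$$

## 3. The Szegő kernel as an integral of the Bergman kernel

**Proposition 6.** Let $\nu$ be transversal at $p$ and let $\tau>0$ be sufficiently small. For $w$ near $p$ and $a\ge0$,
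$$\int_0^\tau t^aK_a(w+t\nu)\,dt\le CS(w).$$
The constant is uniform for bounded $a$.

*Proof.* We build a Hardy function by alternately smoothing and solving $\bar\partial$ at geometrically decreasing scales. The errors are absorbed by a large weight $\lambda|z|^2$. That device comes from Kohn [K]; see also Harrington [Ha].

**Step 1: an inward vector field.** Cover $\partial\Omega$ by finitely many balls $B_j$ on which (1) holds for vectors $\nu_j$, with $B_1=B(p,c_p)$ and $\nu_1=\nu$. Choose $0\le\chi_j\in C_c^\infty(B_j)$ such that $\sum\chi_j\le1$, with equality near $\partial\Omega$, and $\chi_1=1$ near $p$.

Put $X=\sum\chi_j\nu_j$. Then $|X|\le1$, and $X=\nu$ on some ball $B(p,4r_0)$. There is $c_0\in(0,1)$ such that
$$z+t(X(z)+\xi)\in\Omega\qquad(z\in\Omega,\ 0\le t\le c_0,\ |\xi|\le2c_0). \tag{4}$$
Near $\partial\Omega$ this follows by applying (1) successively to the displacements $t\chi_j(z)(\nu_j+\xi)$. Away from $\partial\Omega$ it is clear.

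**Step 2: smoothing.** For $\phi\in C_c^\infty(B(0,c_0))$ and $g\in C^\infty(\Omega)$, put
$$R^\phi_\varepsilon g(z)=\int g\bigl(z+\varepsilon X(z)+\varepsilon\xi\bigr)\phi(\xi)\,dV(\xi),\qquad z\in\Omega.$$
By (4), this uses only the values of $g$ on $\Omega_\varepsilon=\{z\in\Omega:\delta(z)\ge c_0\varepsilon\}$. Fix a radial $\kappa\ge0$ in $C_c^\infty(B(0,c_0))$ with integral $1$. Write $R_\varepsilon=R_\varepsilon^\kappa$, and let it act on forms coefficientwise.

In real coordinates, the chain rule and integration by parts give
$$\partial_mR^\phi_\varepsilon g=R^\phi_\varepsilon\partial_mg+\varepsilon\sum_l(\partial_mX_l)R^\phi_\varepsilon\partial_lg,\qquad \varepsilon R_\varepsilon^\phi\partial_lg=-R_\varepsilon^{\partial_l\phi}g. \tag{5}$$
Hence
$$\bar\partial R_\varepsilon g=R_\varepsilon\bar\partial g+E_\varepsilon g,\qquad E_\varepsilon g:=-\sum_l(R_\varepsilon^{\partial_l\kappa}g)\,\bar\partial X_l.$$
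Note that $E_\varepsilon g=0$ on $\Omega\cap B(p,4r_0)$.

For $\lambda\ge1$ define
$$\|g\|_*^2=\int_\Omega|g|^2e^{-\lambda|z|^2}dV,\qquad N_\varepsilon(g)=\|g\|_*+\varepsilon\|\nabla g\|_*.$$
Choose $\varepsilon_*\le c_0$ so that for $0\le t\le\varepsilon_*$ and $|\xi|\le c_0$, the maps $z\mapsto z+t(X(z)+\xi)$ are injective with Jacobian at least $1/2$. If also $\lambda t\le1$, they change $e^{-\lambda|z|^2}$ on $\Omega$ by a bounded factor. So Minkowski's inequality gives $\|R^\phi_\varepsilon g\|_*\le C_\phi\|1_{\Omega_\varepsilon}g\|_*$ for $\varepsilon\le\min(\varepsilon_*,1/\lambda)$.

Combining this with (5) and with $g-R_\varepsilon g=-\int_0^\varepsilon\frac d{dt}R_tg\,dt$, we obtain
$$N_\varepsilon(R_\varepsilon g)+N_\varepsilon(E_\varepsilon g)\le C\|1_{\Omega_\varepsilon}g\|_*,\qquad N_\varepsilon(g-R_\varepsilon g)\le C\varepsilon\|\nabla g\|_*. \tag{6}$$
Here $C$ is independent of $\lambda$ and $\varepsilon$.

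**Step 3: iteration.** Let $\theta\in(0,1/2)$, to be fixed below, and set $\lambda=\theta^{-2}$. Let $\tau\le\min(\varepsilon_*,\theta^2,r_0/2)$ and $w\in\Omega\cap B(p,r_0/2)$. For $\varepsilon_0\in[\theta\tau,\tau]$ and $k\ge0$, put
$$\varepsilon_k=\theta^k\varepsilon_0,\qquad w_k=w+\varepsilon_k\nu,\qquad f_k=\varepsilon_k^{1+a}K_a(\cdot,w_k),\qquad \Sigma=\sum_{k\ge0}\varepsilon_k^{1+a}K_a(w_k).$$
The sum is finite because $w_k\to w\in\Omega$. Since $\|K_a(\cdot,w_k)\|_a^2=K_a(w_k)$, the numbers $b_k=\varepsilon_k^{-1/2}\|1_{\Omega_{\varepsilon_k}}f_k\|_*$ satisfy
$$\sum_k b_k^2\le c_0^{-a}\,\Sigma.$$

Set $v_{-1}=0$. Suppose $v_{k-1}$ is a smooth, square integrable, $\bar\partial$-closed form vanishing on $\Omega\cap B(p,2r_0)$. Apply (H) with $\psi=2n\log|z-w_k|$. Since $|z-w_k|\ge r_0$ on the support of $v_{k-1}$, we obtain a smooth $u_k$ with
$$\bar\partial u_k=v_{k-1},\qquad u_k(w_k)=0,\qquad\|u_k\|_*\le(\operatorname{diam}\Omega/r_0)^n\,\theta\,\|v_{k-1}\|_*. \tag{7}$$
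Define $F_k=R_{\varepsilon_k}(f_k-u_k)$ and
$$v_k=\bar\partial(F_0+\dots+F_k)=(v_{k-1}-R_{\varepsilon_k}v_{k-1})+E_{\varepsilon_k}(f_k-u_k).$$
The operator $R_\varepsilon$ enlarges supports by at most $2\varepsilon$. By induction, $v_k$ vanishes on $\Omega\cap B(p,4r_0-2\sum_{j\le k}\varepsilon_j)$. This set contains $\Omega\cap B(p,2r_0)$, so the construction continues.

Put $x_k=\varepsilon_k^{-1/2}N_{\varepsilon_k}(v_k)$ and $y_k=\varepsilon_k^{-1/2}N_{\varepsilon_k}(F_k)$, with $x_{-1}=0$. By (7) and $\varepsilon_k=\theta\varepsilon_{k-1}$,
$$\varepsilon_k^{-1/2}\|u_k\|_*+\varepsilon_k^{1/2}\|\nabla v_{k-1}\|_*\le C\theta^{1/2}x_{k-1}.$$
Therefore (6) gives
$$x_k+y_k\le C_1(\theta^{1/2}x_{k-1}+b_k),$$
with $C_1$ independent of $\theta$. Now fix $\theta$ so that $C_1\theta^{1/2}\le1/2$. Then
$$\sum_k(x_k^2+y_k^2)\le C\Sigma. \tag{8}$$
From here on $\lambda$ is fixed, so $\|\cdot\|_*$ is equivalent to the $L^2$ norm.

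**Step 4: the limit.** By (8), the series $F=\sum F_k$ converges in $L^2(\Omega)$, with $\|F\|_0^2\le C\Sigma$, and $v_k\to0$ in $L^2$. So $F$ is holomorphic.

Both $F_k$ and $f_k-u_k$ are holomorphic on $\Omega\cap B(p,2r_0)$. Hence the series converges at $w$, and the mean value property gives
$$F(w)=\sum_k(f_k-u_k)(w_k)=\Sigma.$$

On $D_j=\{\delta>\varepsilon_{j+1}\}$, the function $F$ equals its convolution with $\varepsilon_{j+1}^{-2n}\kappa(\cdot/\varepsilon_{j+1})$. Differentiate this convolution term by term, putting the derivative on $F_k$ if $k\le j$ and on $\kappa$ if $k>j$. This gives
$$\varepsilon_j^{1/2}\|\nabla F\|_{L^2(D_j)}\le\varepsilon_j^{1/2}\sum_{k\le j}\|\nabla F_k\|_0+C\varepsilon_j^{-1/2}\sum_{k>j}\|F_k\|_0\le C\sum_k\theta^{|j-k|/2}y_k.$$
Since $\delta\le C_\tau\sum_{j\ge0}\varepsilon_j1_{D_j}$, Young's inequality for sequences and (8) yield $\int_\Omega|\nabla F|^2\delta\le C\Sigma$.

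By (D), $\|F\|_{H^2}^2\le C\Sigma$. Thus $\Sigma^2=|F(w)|^2\le CS(w)\Sigma$, that is, $\Sigma\le CS(w)$. Integrating this over $\varepsilon_0\in[\theta\tau,\tau]$ against $d\varepsilon_0/\varepsilon_0$ proves the proposition. ∎

**Proposition 7.** Let $\nu$ be transversal at $p$, and let $0<\tau\le c_p/4$ and $w\in\Omega\cap B(p,c_p/4)$. Then
$$S(w)\le C\int_0^\tau K(w+t\nu)\,dt,$$
and for $-1<a<0$,
$$K_a(w)\le\frac C{1+a}\int_0^\tau t^{-a}K_1(w+t\nu)\,dt.$$

*Proof.* Let $(b,\gamma)=(0,0)$ in the first case and $(b,\gamma)=(1,-a)$ in the second. Put $J=\int_0^\tau t^\gamma K_b(w+t\nu)\,dt$. Testing $K_b$ with a constant function shows that $J\ge c$.

For $f\in\mathcal O(\Omega)$ and $0<t\le\tau$, the function $g_t(z)=(\partial_\nu f)(z+t\nu)$ is holomorphic on $\Omega\cap B(p,c_p)$, and
$$f(w)=f(w+2\tau\nu)-2\int_0^\tau g_t(w+t\nu)\,dt.$$
For $z\in\Omega\cap B(p,c_p)$, condition (1) gives $\delta(z+t\nu)\ge c_pt$, and hence $\delta(z)\le C\delta(z+t\nu)$. By Lemma 5(i) with $r=c_p/2$,
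$$|g_t(w+t\nu)|^2\le CK_b(w+t\nu)\int_{\{\delta\ge c_pt\}}|\nabla f|^2\delta^b.$$
Also $|f(w+2\tau\nu)|\le C\|f\|_0$. The Cauchy–Schwarz inequality and Fubini's theorem now give
$$
\begin{aligned}
|f(w)|^2&\le C\|f\|_0^2+CJ\int_0^\tau t^{-\gamma}\int_{\{\delta\ge c_pt\}}|\nabla f|^2\delta^b\,dV\,dt\\
&\le\frac{CJ}{1-\gamma}\Bigl(\|f\|_0^2+\int_\Omega|\nabla f|^2\delta^{b+1-\gamma}\Bigr).
\end{aligned}
$$
In the first case the bracket is at most $C\|f\|_{H^2}^2$, by (D). In the second case $b+1-\gamma=2+a$, and the bracket is at most $C\|f\|_a^2$, by the Cauchy estimates on the balls $B(z,\delta(z)/2)$. ∎

Propositions 6 and 7 prove **Theorem 3**.

**Proof of Corollary 4.** Every boundary point has a transversal vector. Near that point, Theorem 3 and (C) give
$$S(w)\ge c\int_0^\tau\frac{dt}{(\delta(w)+t)^2}\ge\frac c{\delta(w)}.$$
Finitely many such neighborhoods cover $\partial\Omega$. On compact subsets of $\Omega$, test with a constant function. ∎

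## 4. Proof of Theorem 1

Part (a) needs a Phragmén–Lindelöf lemma in the spirit of Bernstein's inequality. A bound on a half-plane is replaced by bounds that deteriorate on sectors opening up to the half-plane.

**Lemma 8.** Let $s_0\ge1$, and let $\eta:[s_0,\infty)\to[0,\infty)$ be continuous and nonincreasing with $\int_{s_0}^\infty\eta(s)\,ds/s<\infty$. Let $R\ge1$, and let $u$ be subharmonic near the disc $\{|\zeta|\le R\}$. Suppose that on this disc $u\le R$, and
$$u(\zeta)\le s\qquad\text{whenever }s\ge s_0\text{ and }\operatorname{Re}\zeta\le-\eta(s)|\zeta|.$$
Then $u\le C$ on the unit disc, where $C$ depends only on $\eta$ and $s_0$.

*Proof.* Let $T=2^J\ge s_0^2$. For $t\ge0$ put
$$t_*=\max(t,T),\qquad\sigma(t)=\eta(\sqrt{t_*})+1/\sqrt{t_*}.$$
By the integral condition, we can fix $J$ so large that $\sum_{j\ge J}\sigma(2^j)\le1/32$. Then $\sigma$ is nonincreasing and $0<\sigma\le1/32$.

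Write $t=|\zeta|$ and let
$$D=\{\zeta:t<R,\ \operatorname{Re}\zeta>-t\sigma(t)\}.$$
The hypothesis with $s=\sqrt{t_*}$ gives
$$u(\zeta)\le T+t\sigma(t)\qquad\text{if }t\le R\text{ and }\operatorname{Re}\zeta\le-t\sigma(t). \tag{9}$$

For $r>0$ let $\ell_r(\zeta)=r\log|1+\zeta/r|$. On $\overline D$, with $x=t/r$, we have
$$|1+\zeta/r|^2\ge1-2\sigma(t)x+x^2\ge e^{-4\sigma(t)x}.$$
The middle term is at least $31/16$ when $x\ge1$. So $\ell_r$ is harmonic near $\overline D$, and on $\overline D$,
$$-2t\sigma(t)\le\ell_r\le t,\qquad\text{and}\qquad \ell_r\ge r/4\ \text{ if }t\ge r.$$

The series $\Psi=16\sum_{j\ge J}\sigma(2^j)\ell_{2^j}$ converges uniformly on $\overline D$, and $-t\sigma(t)\le\Psi\le t/2$. If $t\ge T$, the term with $2^j\le t<2^{j+1}$ is at least $2t\sigma(t)$, and the other terms sum to at least $-t\sigma(t)$. Hence $\Psi+T\ge t\sigma(t)$ on all of $\overline D$.

It follows that the harmonic function
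$$\Phi=4\ell_R+9(\Psi+T)+T$$
is at least $T+t\sigma(t)$ on $\overline D$, and at least $R$ on $\overline D\cap\{t=R\}$. Thus $u\le\Phi$ on $\partial D$. By the maximum principle, $u\le\Phi\le9t+10T$ on $\overline D$. Together with (9), this proves the lemma. ∎

**Proposition 9.** In case (a) of Theorem 1, let $\nu$ be the inner normal at $p$ and let $\beta=1$. In case (b), let $\nu$ be the vector in the sector condition. Then for $a\ge0$ and $w$ near $p$,
$$K_a(w+t\nu)\ge\tfrac14K_a(w)\qquad\text{for }0\le t\le h:=c\,\delta(w)/L(w)^\beta.$$
The constant $c$ is uniform for bounded $a$.

*Proof.* Write $\delta=\delta(w)$ and $L=L(w)\ge1$. The function
$$g(\zeta)=K_a(w+\zeta\nu,w)/K_a(w)$$
is holomorphic for $|\zeta|<\delta$, and
$$g(0)=1,\qquad|g(\zeta)|^2\le K_a(w+\zeta\nu)/K_a(w). \tag{10}$$
The elementary bounds $c\le K_a(z)\le C\delta(z)^{-2n-a}$ give
$$\log|g(\zeta)|\le CL\qquad(|\zeta|\le\delta/2). \tag{11}$$
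It suffices to prove that
$$|g(\zeta)|\le C\qquad\text{for }|\zeta|\le\delta/(2L^\beta). \tag{12}$$
Indeed, the Schwarz lemma then gives $|g-1|\le1/2$ for $|\zeta|\le h$, and (10) gives the proposition.

*Case (b).* By (10) and Lemma 5(ii) with a fixed $r$, we have $\log|g|\le C$ on $\overline{\Gamma_\beta}\cap\{|\zeta|\le\delta/2\}$. The map $\xi=(-2\zeta/\delta)^{1/\beta}$ sends the complementary sector of the disc onto the half-disc $\{|\xi|<1,\ \operatorname{Re}\xi>0\}$. The harmonic function $\log|1+\xi|$ is nonnegative on the closed half-disc, and at least $1/4$ on its arc. By (11) and the maximum principle, on that sector
$$\log|g|\le C+CL\log|1+\xi|\le C+CL\,(2|\zeta|/\delta)^{1/\beta}.$$
This proves (12).

*Case (a).* Let $\rho$ be the defining function, negative in $\Omega$. For $w$ near $p$, the real-linear functional $\zeta\mapsto d\rho_w(\zeta\nu)$ has norm $\mu\ge c_1>0$. Choose $\vartheta\in\mathbb R$ so that $d\rho_w(e^{i\vartheta}\zeta\nu)=\mu\operatorname{Re}\zeta$.

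Fix $s_0$ large and put $\eta(s)=\omega(4e^{-s})/c_1$ for $s\ge s_0$. By (2), $\int_{s_0}^\infty\eta(s)\,ds/s<\infty$.

Let $s_0\le s\le L$ and $r=e^{-s}$, so that $r\ge\delta$. Suppose $|\zeta|\le\delta/2$ and $\operatorname{Re}\zeta\le-\eta(s)|\zeta|$. For every $y\in\Omega\cap B(w,3r)$,
$$\rho(y+e^{i\vartheta}\zeta\nu)\le\rho(y)+\mu\operatorname{Re}\zeta+\omega(4r)|\zeta|<0.$$
Lemma 5(ii) and (10) therefore give $\log|g(e^{i\vartheta}\zeta)|\le Cs$. For $s>L$, the same bound follows from (11).

So for a large constant $A$, the function
$$u(\zeta)=A^{-1}\log\bigl|g\bigl(e^{i\vartheta}\delta\zeta/(2L)\bigr)\bigr|$$
satisfies the hypotheses of Lemma 8 with $R=L$. This proves (12). ∎

**Proof of Theorem 1.** Take $w$ so close to $p$ that $h\le\tau$. For $a\ge0$, Propositions 6 and 9 give
$$S(w)\ge c\int_0^ht^aK_a(w+t\nu)\,dt\ge c\,h^{1+a}K_a(w). \tag{13}$$
This is the assertion for $a\ge0$. The case $a=0$ gives the unweighted estimates in (a) and (b).

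For $-1<a<0$, split the integral in Proposition 7 at $h$ and use (3):
$$(1+a)K_a(w)\le Ch^{1-a}K_1(w)+Ch^{-1-a}\int_h^\tau tK_1(w+t\nu)\,dt\le Ch^{-1-a}S(w).$$
The last step uses (13) and Proposition 6, both with weight exponent $1$. ∎

## 5. Proof of Theorem 2

As in Xing's example [X1, §4], we place a logarithmic well at each of a rapidly decreasing sequence of scales. Here the wells are shaped by a harmonic function on the complement of a sector.

**A model weight.** Write $\zeta=x+iy$ and $\Gamma=\Gamma_\beta=\{x>M|y|\}$, where $M=\tan\frac{(\beta-1)\pi}2$. Put
$$U(\zeta)=\operatorname{Re}\,(-\zeta)^{1/\beta}\ \text{ off }\Gamma,\qquad U=0\ \text{ on }\Gamma.$$
This function is continuous, nonnegative, and harmonic where it is positive. So it is subharmonic on $\mathbb C$. Off $\overline\Gamma$, the argument of $(-\zeta)^{1/\beta-1}$ is at most $(\beta-1)\pi/2$ in absolute value. Hence $U$ is nonincreasing in every direction belonging to $\overline\Gamma$, and
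$$-\partial_xU\ge c|\zeta|^{1/\beta-1}\quad\text{off }\overline\Gamma. \tag{14}$$

Let $\mathcal E_\beta$ be the Mittag-Leffler function. It is entire, with $\mathcal E_\beta(0)=1$ and $\mathcal E_\beta'(0)\ne0$. Fix $\alpha\in(\beta\pi/2,\pi)$. As $s\to\infty$, one has $\mathcal E_\beta(s)=\beta^{-1}\exp(s^{1/\beta})+O(1/|s|)$ for $|\arg s|\le\alpha$, and $\mathcal E_\beta(s)=O(1/|s|)$ otherwise [P, §1.2]. In particular $|\mathcal E_\beta(-\xi)|\le Ce^{U(\xi)}$.

The entire function $f(\xi)=\xi^{-2}(\mathcal E_\beta(-2^{-\beta}\xi)-1)^2$ therefore satisfies $|f(\xi)|\le C(1+|\xi|)^{-2}e^{U(\xi)}$. Thus
$$f(0)\ne0,\qquad I:=\int_{\mathbb C}|f|^2e^{-2U}\,dV<\infty.$$

**The domain.** Let $m_1=1$ and $m_k\ge2m_{k-1}$, to be chosen. Put
$$d_k=e^{-4m_k},\qquad G_k=d_km_k^{-\beta},\qquad u_k(\zeta)=U\Bigl(\frac{\zeta-d_k}{G_k}\Bigr),\qquad Q_k=\exp\Bigl(2\sum_{j<k}m_j\Bigr).$$
Then $0\le u_k\le u_k(0)=m_k$ on $\Gamma$, and $u_k=0$ on $d_k+\overline\Gamma$. Given $m_1,\dots,m_{k-1}$, choose $m_k$ so large that
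$$\int_{\mathbb C}|f(\xi)|^2e^{-2U(\xi)}\exp\Bigl(-2\sum_{j<k}u_j(d_k+G_k\xi)\Bigr)dV(\xi)\le\frac{2I}{Q_k}. \tag{15}$$
This is possible because, by dominated convergence, the left side tends to $I/Q_k$ as $m_k\to\infty$.

The sum $u=\sum u_k$ is locally finite on $\Gamma$, so it is continuous and subharmonic there. Hence the Hartogs domain
$$\Omega=\bigl\{(z,\zeta)\in\mathbb C\times\Gamma:\ |y|<1,\ x<M+2,\ |z|<\min(\tfrac12,e^{-u(\zeta)})\bigr\}$$
is bounded and pseudoconvex.

**The boundary is Lipschitz.** Suppose $\zeta\in\Gamma$, $|y|\le1$ and $u(\zeta)>0$. Then $|\zeta|\le C$. Let $k$ be the largest index with $u_k(\zeta)>0$. We have $e^{-u(\zeta)}\ge e^{-2m_k}=d_k^{1/2}$. By (14),
$$-\partial_xu_k(\zeta)\ge cG_k^{-1/\beta}\ge cd_k^{-1/2}.$$
So on each horizontal line with $|y|\le1$, the function $e^{-u}$ is nondecreasing, and its derivative is at least a constant $c_2>0$ almost everywhere on $\{u>0\}$.

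For $|z|\le1/2$ and $|y|\le1$, the set of $x$ with $x+iy\in\Gamma$ and $|z|<e^{-u(x+iy)}$ is thus an interval $(\phi(z,y),\infty)$, where $M|y|\le\phi\le M|y|+d_1$. The function $\phi$ is $c_2^{-1}$-Lipschitz in $z$, by the derivative bound. It is $M$-Lipschitz in $y$, because $u$ is nonincreasing in the directions of $\overline\Gamma$. Therefore
$$\Omega=\{|z|<\tfrac12,\ |y|<1,\ \phi(z,y)<x<M+2\}.$$
This is the region over a convex base between a Lipschitz graph and a hyperplane at positive distance above it, so it is a Lipschitz domain. It satisfies the $\beta$-sector condition at $p=(0,0)$ with $\nu=(0,1)$.

**The kernels.** Let $w_k=(0,d_k)$ with $k$ large. Then $\delta(w_k)\asymp d_k$ and $L(w_k)\asymp m_k$.

Consider the function $(z,\zeta)\mapsto f((\zeta-d_k)/G_k)$. Integrating in $z$ and using (15) shows that its squared $L^2(\Omega)$ norm is at most $2\pi IG_k^2/Q_k$. Thus
$$K(w_k)\ge cQ_k/G_k^2. \tag{16}$$

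On $d_k+\Gamma$ we have $e^{2u}\le Q_k$. So for $0<t\le\tau$, the domain contains the bidisc centered at $w_k+t\nu$ with radii $Q_k^{-1/2}$ and $ct$. Hence $K(w_k+t\nu)\le CQ_k/t^2$.

Apply Theorem 3, using (3) for $t\le G_k$ and this last bound for $t\ge G_k$. With (16), we get
$$S(w_k)\le CG_kK(w_k)+CQ_k/G_k\le CG_kK(w_k).$$
Consequently
$$\frac{K(w_k)}{S(w_k)}\ge\frac c{G_k}=\frac{c\,m_k^\beta}{d_k}\ge c\,\frac{L(w_k)^\beta}{\delta(w_k)}.$$
This proves Theorem 2. ∎

## References

[C] B.-Y. Chen, *Capacities, Green function and Bergman functions*, arXiv:2102.12650.

[CF] B.-Y. Chen and S. Fu, *Comparison of the Bergman and Szegö kernels*, Adv. Math. 228 (2011), 2366–2384.

[D] B. E. J. Dahlberg, *Weighted norm inequalities for the Lusin area integral and the nontangential maximal functions for functions harmonic in a Lipschitz domain*, Studia Math. 67 (1980), 297–314.

[Ha] P. S. Harrington, *Sobolev estimates for the Cauchy–Riemann complex on $C^1$ pseudoconvex domains*, Math. Z. 262 (2009), 199–217.

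[H] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965), 89–152.

[JK] D. Jerison and C. E. Kenig, *The inhomogeneous Dirichlet problem in Lipschitz domains*, J. Funct. Anal. 130 (1995), 161–219.

[K] J. J. Kohn, *Global regularity for $\bar\partial$ on weakly pseudo-convex manifolds*, Trans. Amer. Math. Soc. 181 (1973), 273–292.

[O] T. Ohsawa, *Boundary behavior of the Bergman kernel function on pseudoconvex domains*, Publ. Res. Inst. Math. Sci. 20 (1984), 897–902.

[P] I. Podlubny, *Fractional Differential Equations*, Academic Press, 1999.

[S] E. M. Stein, *Boundary Behavior of Holomorphic Functions of Several Complex Variables*, Princeton University Press, 1972.

[WX] J. Wu and X. Xing, *Boundary behavior of the Szegö kernel*, arXiv:2106.03117.

[X1] X. Xing, *Comparison of the Bergman and Szegő kernels on arbitrary bounded pseudoconvex domains with $C^2$ boundary*, arXiv:2610.31043.

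[X2] X. Xing, *The $H^p$-Corona theorem on bounded pseudoconvex domains with $C^2$ boundary*, arXiv:2611.30323.
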